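# The optimal Bargmann bound on one- and two-dimensional lattices and in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kholmatov, Lakaev and Almuratov bounded the number of bound states of a lattice Schrödinger operator with coupling $\mu$ by $1+K\mu$, where $K$ is a power moment of the potential. For every potential of one sign we determine the smallest possible $K$, up to a factor independent of the potential. It is the weak $\ell^1$ quasinorm of an explicit sequence. The same proof characterizes all $V\ge0$ on $\mathbb R^2$ for which $-\Delta-\mu V$ has $O(\mu)$ negative eigenvalues. On the lattice we also prove uniqueness and leading asymptotics of the weakly coupled eigenvalue under the optimal decay condition.

## 1. The problem and known results

Let $h_\mu=h_0+\mu v$ act on $\ell^2(\mathbb Z^d)$, where $d=1,2$, $\mu>0$, and $v$ is real and vanishes at infinity. The operator $h_0$ is a Fourier multiplier with continuous real symbol $\mathfrak e$. As in [KLA], $\mathfrak e$ has a unique minimum point $p_0$ and a unique maximum point, it is $C^2$ near both, and both are nondegenerate. Let $\mathcal N^+(\mu)$ and $\mathcal N^-(\mu)$ count the eigenvalues above and below the essential spectrum. Theorem 1.1 of [KLA] states that, for $0<\gamma<1$,
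$$\mathcal N^\pm(\mu)\le 1+C\mu\sum_x|x|^{2-d+\gamma}|v(x)|.\tag{1}$$
Its Theorems 1.2 and 1.3 describe the eigenvalues for small $\mu$ when this sum is finite.

To compare with other work, let $X$ be $\mathbb Z$, $\mathbb Z^2$ or $\mathbb R^2$. On a lattice, integrals mean sums and derivatives mean differences. For a locally integrable $V\ge0$ put
$$\mathcal E(u)=\int|\nabla u|^2,\qquad \|u\|_V^2=\int V|u|^2,\qquad V(A)=\int_AV,\qquad M=V(X).$$
We call $V(A)$ the mass of $A$. Test functions have compact support, and on $\mathbb R^2$ they are smooth. Let $N(V)$ be the supremum of the dimensions of spaces of test functions on which $\mathcal E(u)-\|u\|_V^2$ is negative definite. It counts the negative eigenvalues of $-\Delta-V$.

Conjugation by a character turns the symbol of $h_0-\mathfrak e_{\min}$ into $\varepsilon(p)=\mathfrak e(p_0+p)-\mathfrak e_{\min}\asymp|p|^2$. The min–max principle therefore gives
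$$\mathcal N^-(\mu)\le N(C_{\mathfrak e}\mu v_-),\qquad\text{and}\qquad \mathcal N^-(\mu)\ge N(c_{\mathfrak e}\mu|v|)\ \text{ if }v\le0.\tag{2}$$
The upper edge is treated by replacing $(\mathfrak e,v)$ with $(-\mathfrak e,-v)$.

In dimension one, order-sharp estimates go back to Birman and Solomyak [BS]. In dimension two, the best general results I know are the following.

* Molchanov and Vainberg [MV] proved $N(V)\le1+C\sum V(x)\log(2+|x|)$ on $\mathbb Z^2$, with refinements.
* Shargorodsky [Sh], refining work of Solomyak and of Grigor'yan and Nadirashvili, proved on $\mathbb R^2$ that
$$N(V)\le1+4\sum_{A_n>1/4}\sqrt{A_n}+C\sum_{B_n>c}B_n.\tag{3}$$
Here the $A_n$ are logarithmically weighted integrals of $V$ over doubly exponential annuli, and $B_n$ is an averaged $L\log L$ norm on $e^n<|x|<e^{n+1}$. Rozenblum and Solomyak [RS] transferred this type of estimate to $\mathbb Z^2$. Karuhanga and Shargorodsky [KSh] extended it to Ahlfors regular measures.
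* Laptev and Solomyak [LS1] characterized the *radial* potentials on $\mathbb R^2$ with $N(\mu V)=O(\mu)$.

For general potentials these estimates give only sufficient conditions for $N(\mu V)=O(\mu)$. The lack of a characterization is pointed out in [LS2], [Sh] and [RS]. The recent two-sided estimates of Nursultanov and Rozenblum [NR] exclude both the critical dimension and the count at zero energy.

At weak coupling, Behrndt, Siegl and Weber [BSW] extended Simon's asymptotics [Si] on $\mathbb R^2$ to slowly decaying potentials of nonzero mean, at the cost of uniqueness.

## 2. Results

Assume $0<M<\infty$. We first define a family $\mathcal F$ of subsets of $X$.

**On $\mathbb Z$.** Choose $z$ such that $\{x<z\}$ and $\{x>z\}$ both have mass at most $M/2$. Let $\mathcal F$ consist of the half-lines that do not contain $z$.

**On $\mathbb Z^2$ and $\mathbb R^2$.** For $y\in X$ put $Q_k(y)=X\cap\big(y+3^k[-\frac12,\frac12)^2\big)$, where $k\ge0$ on $\mathbb Z^2$ and $k\in\mathbb Z$ on $\mathbb R^2$. Let $k_0$ be the least $k$ for which some $Q_k(z)$ has mass greater than $M/2$, and fix such a $z$. The *triadic squares* are the sets $Q=Q_k(z+3^kn)$, $n\in\mathbb Z^2$, with side $\ell(Q)=3^k$. The squares $Z_k=Q_k(z)$ with $k\ge k_0$ are called *central*. Let $\mathcal F$ consist of the noncentral triadic squares and the complements $Z_k^c$ of the central ones.

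In all cases, any two members of $\mathcal F$ are nested or disjoint, and each member is contained in only finitely many others. The mass tends to zero along every infinite strictly decreasing sequence of members.

**Chains.** A member $F$ has *level* $j$ if $2^{j-1}<V(F)\le2^j$. The maximal members of level $j$ are disjoint, and we call them *tops*. Two disjoint sets of level $j$ have total mass greater than $2^j$. Hence the members of level $j$ inside one such top are nested. They form a finite *chain* $\Gamma$.

Write $T_\Gamma$ for the top of $\Gamma$, and put $m_\Gamma=V(T_\Gamma)$ and $L_\Gamma=\#\Gamma$. Define
$$a_\Gamma=\sum_{F\in\Gamma}V(F),\qquad b_\Gamma=\frac1{m_\Gamma}\sum_{F\in\mathcal F,\ F\subset T_\Gamma}V(F)^2,$$
$$\Lambda_q(V)=\sup_{s>0}s^q\,\#\{\Gamma:a_\Gamma>s\},\qquad b^*=\sup_\Gamma b_\Gamma .$$
Directly from the definitions,
$$a_\Gamma\le m_\Gamma L_\Gamma\le2a_\Gamma\le4b_\Gamma.\tag{4}$$
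Empty suprema are zero. We set $\Lambda_q(0)=0$, and $\Lambda_q(V)=\infty$ if $M=\infty$. In the latter case $N(\mu V)=\infty$ for all $\mu$, by Lemma 4.

**Theorem 1.** Let $X$ be $\mathbb Z$, $\mathbb Z^2$ or $\mathbb R^2$, and let $V\ge0$ satisfy $0<M<\infty$. The constants $c,C>0$ below are absolute, and $c_q,C_q>0$ depend only on $q$.

**(a)** For every $\mu>0$,
$$N(\mu V)\le1+C\sum_{\Gamma:\ \mu b_\Gamma>c}\sqrt{\mu b_\Gamma}.$$

**(b)** For every $q\in(\frac12,\infty)$,
$$c_q\Lambda_q(V)\le\sup_{\mu>0}\frac{N(\mu V)-1}{\mu^q}\le C_q\Lambda_q(V).$$

**(c)** $N(\mu V)=1$ if $\mu b^*\le c$, and $N(\mu V)\ge2$ if $\mu b^*>C$. If $b^*=\infty$, then $N(\mu V)=\infty$ for all $\mu$.

**(d)** $N(\mu V)$ is finite for all $\mu$ if and only if the right side of (a) is finite for all $\mu$.

By (b), (c) and monotonicity in $\mu$, **$N(\mu V)=O(\mu)$ as $\mu\to\infty$ if and only if $\Lambda_1(V)<\infty$.**

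**Corollary 2 (optimal form of (1)).** With constants depending only on $\mathfrak e$,
$$\mathcal N^\pm(\mu)\le1+C\mu\,\Lambda_1(v_\pm).$$
Conversely, if $\pm v\ge0$ and $\mathcal N^\pm(\mu)\le1+K\mu$ for all $\mu>0$, then $K\ge c\Lambda_1(|v|)$. Moreover,
$$\Lambda_1(V)\le\sum_x|x|V(x)\ \text{ on }\mathbb Z,\qquad \Lambda_1(V)\le C\sum_x\log(1+|x|)V(x)\ \text{ on }\mathbb Z^2.\tag{5}$$

Thus, for potentials of one sign, no bound of the form $1+K\mu$ improves on ours by more than a constant factor. Section 6 gives a potential for which ours is finite, while (1), the logarithmic bound and (3) all fail to give linear growth.

**Theorem 3 (weak coupling).** Suppose that $v\not\equiv0$ and that, as $R\to\infty$,
$$\sum_{|x|>R}|v(x)|=O(1/R)\quad(d=1),\qquad \sum_{|x|>R}|v(x)|=O(1/\log R)\quad(d=2).\tag{T}$$
Put $\kappa=-\sum v(x)$ and $D=\det\mathfrak e''(p_0)$. For small $\mu$, the operator $h_\mu$ has no eigenvalue below $\mathfrak e_{\min}$ if $\kappa<0$. It has exactly one, $\mathfrak e_{\min}-E(\mu)$, if $\kappa\ge0$.

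Let $\tau=\mu\kappa$ if $\kappa>0$. If $\kappa=0$, let $\tau=\mu^2\int_{\mathbb T^d}|\hat v|^2/\varepsilon$, with normalized Haar measure; this integral is finite. Then, as $\mu\to0$,
$$E(\mu)\sim\frac{\tau^2}{2D}\quad(d=1),\qquad \log\frac1{E(\mu)}\sim\frac{2\pi\sqrt D}{\tau}\quad(d=2).$$
If $d=2$, $\kappa>0$, $\sum|v(x)|\log(2+|x|)<\infty$, and $\mathfrak e$ is $C^{2,\alpha}$ near $p_0$ for some $\alpha>0$, then $E(\mu)e^{2\pi\sqrt D/\tau}$ has a finite positive limit.

Condition (T) is optimal: if $v\le0$ and (T) fails, then $\mathcal N^-(\mu)=\infty$ for every $\mu>0$.

**Scope and credit.** The main new results are Theorem 1(a) and (b) in dimension two, above all for $q=1$. On $\mathbb Z$, Theorem 1 is a version of classical results. Parts (c) and (d) are testing criteria of the type found in [KS] and [ARS]. Theorem 3 extends the weak coupling statements of [KLA], but not its one-dimensional remainder rates or its two-dimensional prefactor for zero mean.

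The proofs use Dorronsoro's estimate for local polynomial approximation [Do], the partition method of Birman and Solomyak, and an averaging operator of the kind used by Rochberg and Semmes [RSe]. The versions needed are proved below.

## 3. Preliminaries

Let $\mathcal A$ be the space of bounded functions of finite energy, smooth if $X=\mathbb R^2$. When $0<M<\infty$, put
$$\langle u\rangle=\frac1M\int Vu,\qquad P=\sup\{\|u-\langle u\rangle\|_V^2:\ u\in\mathcal A,\ \mathcal E(u)\le1\}.$$

**Lemma 4.** (i) Let $0<M<\infty$ and $n\ge0$. If $\mu\|u-\langle u\rangle\|_V^2>\mathcal E(u)$ for all nonzero $u$ in an $n$-dimensional subspace of $\mathcal A$, then $N(\mu V)\ge n+1$.

(ii) If $M=\infty$ or $P=\infty$, then $N(\mu V)=\infty$ for all $\mu>0$.

*Proof.* Linear cutoffs in dimension one, and logarithmic cutoffs in dimension two, give test functions $0\le\chi_i\le1$ with $\chi_i\to1$ pointwise and $\mathcal E(\chi_i)\to0$. If $M<\infty$ and $u\in\mathcal A$, then $\chi_iu\to u$ in energy and in $L^2(V)$. So $\mathcal A$ may replace the test functions in the definition of $N$. Adding the constants to the given subspace proves (i).

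Suppose $M=\infty$. Take $\eta\in\mathcal A$ that vanishes on a given bounded set and equals $1$ near infinity. The functions $\eta\chi_i$ have bounded energy and unbounded $V$-norm. Repeating this gives infinitely many negative directions with separated supports.

Suppose $P=\infty$. Choose $u_i\in\mathcal A$ with $\langle u_i\rangle=0$, $\|u_i\|_V=1$ and $\mathcal E(u_i)\to0$. By the Poincaré inequality on boxes, a subsequence satisfies $u_i-c_i\to0$ almost everywhere for some constants $c_i$. These constants are bounded by Fatou's lemma. A further subsequence therefore converges to a constant almost everywhere, and hence weakly in $L^2(V)$. The constant is zero because $\langle u_i\rangle=0$.

For any $n$ we can now select $n$ terms whose Gram matrix in $L^2(V)$ is at least $\frac12I$ and whose energies have sum less than $\mu/2$. Their span shows that $N(\mu V)\ge n$. ∎

## 4. Upper bounds

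For a triadic square $Q$, let $\mathcal P_Q$ be the span of $1,x_1,x_2,x_1x_2$ restricted to $Q$, with norm $\|p\|^2=\ell(Q)^{-2}\int_Q|p|^2$. Products of the centred, normalized coordinates form an orthonormal basis; on a single lattice point only the constants remain. Consequently
$$|p(x)|\le C\|p\|,\qquad |p(x)-p(y)|\le C\|p\|\frac{|x-y|}{\ell(Q)}\qquad(x,y\in Q).\tag{6}$$
For unbounded $F\in\mathcal F$, let $\mathcal P_F=\mathbb C$.

**Lemma 5.** Every test function has a pointwise absolutely convergent expansion
$$u=c(u)+\sum_{F\in\mathcal F}p_F1_F,\qquad \sum_F\|p_F\|^2\le C\mathcal E(u),$$
where $c(u)\in\mathbb C$ and $p_F\in\mathcal P_F$ depend linearly on $u$.

*Proof.* On $\mathbb Z$, take $c(u)=u(z)$ and let $p_F$ be the jump of $u$ on entering $F$.

In dimension two, let $\Pi_k$ be the orthogonal projection of $L^2(X)$ onto the functions that belong to $\mathcal P_Q$ on every triadic square of side $3^k$. The ranges decrease with $k$. Each $\Pi_k$ is the product of two commuting one-variable projections onto piecewise affine functions. The one-variable Taylor formula, discrete or continuous, gives
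$$\|f-\Pi_kf\|_2\le C9^k\big(\|\partial_1^2f\|_2+\|\partial_2^2f\|_2\big).$$
Apply this to the part of $u$ with frequencies $|\xi|\le3^{-k}$, and use $\|I-\Pi_k\|\le1$ on the rest. Then
$$\sum_k9^{-k}\|u-\Pi_ku\|_2^2\le C\int\sum_k9^{-k}\min(1,3^{4k}|\xi|^4)\,|\hat u(\xi)|^2d\xi\le C\mathcal E(u).$$

For $\ell(Q)=3^k$ put $\tilde p_Q=(\Pi_ku-\Pi_{k+1}u)|_Q$. Since $\|\Pi_ku-\Pi_{k+1}u\|_2\le\|u-\Pi_{k+1}u\|_2$, we get $\sum_Q\|\tilde p_Q\|^2\le C\mathcal E(u)$.

We have $\|\Pi_ku\|_\infty\le C9^{-k}\|u\|_1$. On the lattice $\Pi_0u=u$, and on the plane $\|u-\Pi_ku\|_\infty\le C3^k\|\nabla u\|_\infty$. Hence $u=\sum_Q\tilde p_Q1_Q$, with absolute convergence.

It remains to remove the central squares. With $\gamma_k=\tilde p_{Z_k}(z)$, write
$$\tilde p_{Z_k}1_{Z_k}=\gamma_k-\gamma_k1_{Z_k^c}+(\tilde p_{Z_k}-\gamma_k)1_{Z_k}.$$
Set $c(u)=\sum_{k\ge k_0}\gamma_k$ and $p_{Z_k^c}=-\gamma_k$. Let $\rho$ be the sum of the third terms, so that $\rho(z)=0$.

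The maximal noncentral squares cover $X$, except possibly for $z$, and there are at most nine of each size. On such a square $Q$, of side $3^l$, we have $\rho|_Q\in\mathcal P_Q$, and (6) gives
$$\|\rho|_Q\|\le C\sum_{k>l}3^{l-k}\|\tilde p_{Z_k}\|.$$
By Young's convolution inequality, the squares of these norms sum to at most $C\mathcal E(u)$. Put $p_Q=\tilde p_Q+\rho|_Q$ for these squares, and $p_Q=\tilde p_Q$ for all other noncentral squares. ∎

### Proof of Theorem 1(a)

Fix $\delta>0$. Call a chain and its members *heavy* if $b_\Gamma>\delta$, and *light* otherwise. Members of mass zero can be ignored. We may assume that
$$J=\sum_{\Gamma\text{ heavy}}\sqrt{b_\Gamma/\delta}<\infty,$$
so there are finitely many heavy members. We will impose at most $1+CJ$ linear conditions on $u$ that imply $\|u\|_V^2\le C\delta\mathcal E(u)$. Taking $\delta=c/\mu$ with $c$ small then proves (a). The first condition is $c(u)=0$.

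*Light members.* We use the dyadic Carleson embedding theorem, a standard consequence of Doob's inequality. It applies to any countable family of sets of positive mass that are pairwise nested or disjoint. If weights $w_F\ge0$ satisfy $\sum_{F\subset G}w_F\le KV(G)$ for every $G$ in the family, then
$$\sum_Fw_F\Big(\frac1{V(F)}\int_FV|g|\Big)^2\le4K\|g\|_V^2.$$
For light $G\in\Gamma$ we have $\sum_{F\subset G}V(F)^2\le b_\Gamma m_\Gamma\le2\delta V(G)$. Apply the theorem to the light members, with $w_F=V(F)^2$. Duality and (6) give
$$\Big\|\sum_{F\text{ light}}p_F1_F\Big\|_V^2\le C\delta\sum_F\|p_F\|^2.\tag{7}$$

For each heavy chain, choose a point $z_\Gamma$ in its smallest member. For $F\in\Gamma$ write $p_F=\gamma_F+r_F$, where $\gamma_F=p_F(z_\Gamma)$.

*Heavy members: the remainders.* If $m_\Gamma\ge\delta L_\Gamma$, require $r_F=0$ for all $F\in\Gamma$. By (4), this costs at most $4L_\Gamma\le8\sqrt{b_\Gamma/\delta}$ conditions.

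For the other heavy chains, consider the map $R:(p_F)\mapsto\sum r_F1_F$ from $\bigoplus\mathcal P_F$ to $L^2(V)$. The squares of $\Gamma$ that contain a point $x$ have distinct sides, all at least $|x-z_\Gamma|_\infty$. So (6) bounds the contribution of $\Gamma$ to the squared Hilbert–Schmidt norm of $R$ by
$$C\int_{T_\Gamma}V(x)\sum_{\text{squares }F\in\Gamma,\ F\ni x}\frac{|x-z_\Gamma|^2}{\ell(F)^2}\,dx\le Cm_\Gamma.$$
For these chains $m_\Gamma/\delta\le\sqrt{m_\Gamma L_\Gamma/\delta}$. Hence $R$ has at most $CJ$ singular values greater than $\sqrt\delta$. After at most $CJ$ conditions in total,
$$\Big\|\sum_{F\text{ heavy}}r_F1_F\Big\|_V^2\le\delta\sum_F\|p_F\|^2.\tag{8}$$

*Heavy members: the constants.* For heavy $F$, let $U_F$ be the sum of $\gamma_G$ over all heavy $G\supset F$. Let $w_F$ be the mass of the set of points whose smallest heavy member is $F$. Then
$$\Big\|\sum_{F\text{ heavy}}\gamma_F1_F\Big\|_V^2=\sum_{F\text{ heavy}}w_F|U_F|^2.$$
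List a heavy chain as $F_1\supset\dots\supset F_L$, and write $m=m_\Gamma$. Put
$$n=\big\lceil\sqrt{mL/\delta}\,\big\rceil,\qquad \theta_i=\frac iL+\frac{w_{F_1}+\dots+w_{F_i}}m\in(0,2].$$
Mark the index $i$ if $i=1$ or $\lfloor n\theta_i\rfloor>\lfloor n\theta_{i-1}\rfloor$. Require $U_{F_i}=0$ at every marked index. This costs at most $2n+1\le7\sqrt{b_\Gamma/\delta}$ conditions.

Suppose $i$ is marked and $i+1,\dots,i'$ are not. Then $\theta_{i'}-\theta_i<1/n$, so $i'-i<L/n$ and $\sum_{i<l\le i'}w_{F_l}<m/n$. Every member of $\mathcal F$ lying between two members of $\Gamma$ belongs to $\Gamma$. Therefore $U_{F_l}=\gamma_{F_{i+1}}+\dots+\gamma_{F_l}$ for $i<l\le i'$. By Cauchy–Schwarz,
$$\sum_{i<l\le i'}w_{F_l}|U_{F_l}|^2\le\frac{mL}{n^2}\sum_{i<l\le i'}|\gamma_{F_l}|^2\le C\delta\sum_{i<l\le i'}\|p_{F_l}\|^2.$$
Sum over all maximal unmarked runs in all heavy chains. Together with (7), (8) and Lemma 5, this gives $\|u\|_V^2\le C\delta\mathcal E(u)$. ∎

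### Proof of the upper bound in Theorem 1(b)

For $k\ge0$ and a nonnegative sequence $t$ indexed by chains, define
$$(K_kt)_\Gamma=\sum_{\Gamma'}\frac{m_{\Gamma'}}{m_\Gamma}\,t_{\Gamma'}.$$
The sum runs over the chains with $T_{\Gamma'}\subset T_\Gamma$ whose level is $k$ less than that of $\Gamma$. Every member of positive mass inside $T_\Gamma$ has its own top inside $T_\Gamma$. Hence $b\le Ka$, where $K=\sum_kK_k$.

Tops of equal level are disjoint. So the coefficients in each row of $K_k$ sum to at most $1$, and each $\Gamma'$ occurs in at most one row. Each coefficient is at most $2^{1-k}$. Using Jensen's inequality for $r\ge1$, and subadditivity of $t^r$ for $r<1$, we get
$$\|K_kt\|_r^r\le2^{(1-k)\min(1,r)}\|t\|_r^r.$$
Thus $K$ is bounded on $\ell^r$ for every $0<r<\infty$.

Suppose $\Lambda_q(V)<\infty$. Split $a$ at height $s$, and use $r=q/2$ for the large terms and $r=2q$ for the small ones:
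$$\#\{\Gamma:b_\Gamma>2s\}\le C_q\sum_{a_\Gamma>s}(a_\Gamma/s)^{q/2}+C_q\sum_{a_\Gamma\le s}(a_\Gamma/s)^{2q}\le C_q\Lambda_q(V)s^{-q}.$$
Grouping the terms of (a) by powers of two now gives
$$N(\mu V)-1\le C_q\Lambda_q(V)\,\mu^q\sum_{i\ge0}2^{i(1/2-q)}.$$
The series converges because $q>1/2$. ∎

## 5. Lower bounds

**Lemma 6.** There are functions $\phi_F\in\mathcal A$, for $F\in\mathcal F$, with $1_F\le\phi_F\le1$ and the following properties.

(i) $\mathcal E(\sum f_F\phi_F)\le C_0\sum|f_F|^2$ for finitely supported $f$, with $C_0$ absolute.

(ii) Call $G\in\mathcal F$ *regular* if all $\phi_F$ with $F\subset G$ vanish on a common set of mass at least $M/2$. At most $90$ members are irregular. If there is an irregular member, then some regular member has mass at least $M/162$.

*Proof.* On $\mathbb Z$ take $\phi_F=1_F$. The jumps occur on distinct edges, and all members are regular.

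In dimension two, fix a smooth $0\le\phi\le1$ that equals $1$ on $[-\frac12,\frac12]^2$ and is supported in $(-\frac23,\frac23)^2$. Put
$$\phi_{Q_k(y)}(x)=\phi(3^{-k}(x-y)),\qquad \phi_{Z_k^c}=1-\phi_{Q_{k-1}(z)}.$$
On the lattice, read $Q_{-1}(z)$ as $Q_0(z)$.

(i) It suffices to treat sums over triadic squares, since each square is used at most twice. Let $u_k=\sum_{\ell(Q)=3^k}f_Q\phi_Q$ and $t_k^2=\sum_{\ell(Q)=3^k}|f_Q|^2$. Bounded overlap gives $\|u_k\|_2\le C3^kt_k$ and $\|\Delta u_k\|_2\le C3^{-k}t_k$. For $k\le l$ it follows that
$$|\mathcal E(u_k,u_l)|=|(u_k,\Delta u_l)|\le C3^{k-l}t_kt_l.$$
Summing over $k$ and $l$ proves (i).

(ii) The following members are regular:

* All members inside $Z_{k_0+1}^c$, because their functions vanish on $Z_{k_0}$.
* All squares $Q_k(y)$ with $k\le k_0-2$. The relevant functions vanish outside $Q_{k+1}(y)$, which has mass at most $M/2$ by the minimality of $k_0$.
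* All one-point members on the lattice, because they have $\phi_F=1_F$ and $V(F)\le M/2$.

This leaves $Z_{k_0}^c$ and at most $8+81$ squares inside $Z_{k_0+1}$. If $X=\mathbb Z^2$ and $k_0=0$, every $\phi_F$ vanishes at $z$, so all members are regular. Otherwise $Z_{k_0}$, whose mass exceeds $M/2$, is a union of at most $81$ regular squares. ∎

For finitely supported $f\in\ell^2(\mathcal F)$, put
$$u_f=\sum f_F\phi_F,\qquad Sf=u_f-\langle u_f\rangle\in L^2(V).$$
Then $\|Sf\|_V^2\le C_0P\|f\|^2$. If $P<\infty$, extend $S$ to $\ell^2(\mathcal F)$. Lemma 4(i) and density then show that
$$\mu\|Sf\|_V^2>C_0\|f\|^2\text{ for all }f\ne0\text{ in an $n$-dimensional space}\ \Longrightarrow\ N(\mu V)\ge n+1.\tag{9}$$

### Proof of Theorem 1(c)

Let $G$ be regular and of positive mass. Take $f_F=V(F)$ on a finite family of members inside $G$, and $f_F=0$ elsewhere. Then $\int_GVu_f\ge\|f\|^2$, so $\|u_f\|_V^2\ge\|f\|^4/V(G)$.

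Since $u_f$ vanishes on a set of mass at least $M/2$, Cauchy–Schwarz gives $M|\langle u_f\rangle|^2\le\frac12\|u_f\|_V^2$. Hence
$$\|Sf\|_V^2\ge\frac{\|f\|^4}{2V(G)}.\tag{10}$$
Exhausting the members inside $G$, we obtain
$$\sum_{F\subset G}V(F)^2\le2C_0P\,V(G).\tag{11}$$

If irregular members exist, (11) and Lemma 6(ii) give $M\le324C_0P$. Inside any $G\in\mathcal F$, the irregular members contribute at most $90M\,V(G)$ to the sum in (11). The regular members lie in disjoint maximal regular members, to which (11) applies. Therefore $b^*\le CP$.

The last two assertions of (c) now follow from Lemma 4. The first follows from (a) and Lemma 4(i) with $n=0$. Since $N(\mu V)=1$ forces $\mu P\le1$, we have also proved
$$P\asymp b^*.\tag{12}$$
∎

### Proof of Theorem 1(d)

One direction is (a). Suppose $N(\mu V)<\infty$ for all $\mu$. Then $b^*<\infty$ by (c), so $S$ is bounded, and (9) shows that $S$ is compact.

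Suppose infinitely many chains have $b_\Gamma>s>0$. Discard those with irregular tops. For each remaining chain choose $f^\Gamma$ as in (10), with $G=T_\Gamma$ and $\|f^\Gamma\|^2>sm_\Gamma$. Each member lies in only finitely many tops, so the unit vectors $f^\Gamma/\|f^\Gamma\|$ tend weakly to zero. By (10), their images have squared norm at least $s/2$. This contradicts compactness. So the sum in (a) has finitely many terms, and each is finite. ∎

### Proof of the lower bound in Theorem 1(b)

Suppose $N(\mu V)\le1+A\mu^q$ for all $\mu$, with $A<\infty$. Then $S$ is compact. By (9), its singular values satisfy
$$\sigma_n^2\le C_0(A/n)^{1/q}.\tag{13}$$
Lemma 4(i) gives $P\le A^{1/q}$, so $a_\Gamma\le CA^{1/q}$ by (4) and (12). The chains with irregular tops, at most $90$ in number, therefore contribute at most $C_qA$ to $\Lambda_q(V)$.

Take any finite set of $n_0\geq1$ chains with regular tops and $a_\Gamma>s$. Keep at least half of them so that all levels have the same parity. Ordered by inclusion of tops, these chains form a forest. At least half the vertices of a finite forest have at most one child. Call these chains *selected*; their number is $n\ge n_0/4$.

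For a selected $\Gamma$, let $Y_\Gamma$ be its smallest member, with the top of its child removed if it has a child. The sets $Y_\Gamma$ are pairwise disjoint. If $\Gamma$ has level $j$, its child has level at most $j-2$. Hence
$$V(Y_\Gamma)>2^{j-1}-2^{j-2}\ge m_\Gamma/4.$$

The vectors $f^\Gamma=L_\Gamma^{-1/2}1_\Gamma$ are orthonormal in $\ell^2(\mathcal F)$, and the functions $e_\Gamma=V(Y_\Gamma)^{-1/2}1_{Y_\Gamma}$ are orthonormal in $L^2(V)$. The function $u_{f^\Gamma}$ takes values in $[0,\sqrt{L_\Gamma}]$ and equals $\sqrt{L_\Gamma}$ on $Y_\Gamma$. By regularity its mean is at most $\frac12\sqrt{L_\Gamma}$. Thus
$$(Sf^\Gamma,e_\Gamma)_V\ge\tfrac12\sqrt{L_\Gamma V(Y_\Gamma)}\ge\tfrac14\sqrt s.$$

By Ky Fan's inequality, the sum of these $n$ matrix entries is at most $\sigma_1+\dots+\sigma_n$. Using (13) and $q>1/2$,
$$\tfrac14n\sqrt s\le C_qA^{1/(2q)}n^{1-1/(2q)}.$$
So $n_0s^q\le C_qA$, and hence $\Lambda_q(V)\le C_qA$. This completes the proof of Theorem 1. ∎

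## 6. Consequences on the lattice

*Proof of Corollary 2.* The first two statements follow from (2), Theorem 1(b) and Lemma 4(ii). For (5), note that
$$\Lambda_1(V)\le\sum_\Gamma a_\Gamma=\sum_xV(x)\,\#\{F\in\mathcal F:x\in F\}.$$
On $\mathbb Z$ this equals $\sum|x-z|V(x)$, which is at most $\sum|x|V(x)$ because $z$ is a median.

On $\mathbb Z^2$, a point of $Z_k$ lies in at most $2k$ members. Let $k(x)$ be the least $k$ with $x\in Q_k(0)$, so $k(x)\le C\log(1+|x|)$. Let $k_1$ be the least $k$ with $V(Q_k(0))>M/2$. Then $k_0\le k_1$, the squares $Z_{k_0}$ and $Q_{k_1}(0)$ meet, and $k_1M\le2\sum k(x)V(x)$.

If $k_1=0$, then $z=0$ and $x\in Z_{k(x)}$. Otherwise $x\in Z_{1+\max(k(x),k_1)}$. In both cases $x$ lies in at most $2k(x)+4k_1$ members, and (5) follows. ∎

Thus the classical Bargmann sums control the $\ell^1$ norm of $(a_\Gamma)$, whereas the optimal constant is its weak $\ell^1$ quasinorm.

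**Example.** On $\mathbb Z^2$ let $V(x_n)=1/(n^2\log n)$ at the points $x_n=(3^n,0)$, $n\ge2$, and let $V=0$ elsewhere. For large $n$ we have $x_n\in Z_{n+1}\setminus Z_n$. With finitely many exceptions, the chains are of two kinds.

* The $n+1$ noncentral squares containing $x_n$ form a chain with $a_\Gamma\sim1/(n\log n)$.
* The sets $Z_k^c$ have mass $\sim1/(k\log k)$. Those of level $-j$ form a chain of length $\asymp2^j/j$, with $a_\Gamma\asymp1/j$.

Hence $\#\{\Gamma:a_\Gamma>s\}\asymp1/s$ for small $s$. So $N(\mu V)\le1+C\mu$, and no smaller power of $\mu$ suffices.

On the other hand, $\sum V(x)\log(2+|x|)=\infty$. If each value is spread over a unit square, the Orlicz terms in (3) coming from $x_n$ are $\asymp1/(n\log n)$. The right side of (3) for $\mu V$ is then at least of order $\mu\log\log\mu$.

**Lemma 7.** On $\mathbb Z$ and $\mathbb Z^2$, a nonzero $V\ge0$ satisfies (T) if and only if $M<\infty$ and $b^*<\infty$.

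*Proof.* Condition (T) implies $M<\infty$, so assume this throughout. The unbounded members form one or two decreasing sequences $F_1\supset F_2\supset\cdots$. Condition (T) says that $V(F_i)=O(1/i)$ along each.

Let $b^*<\infty$. By (4), a chain of level $j$ has length at most $2^{2-j}b^*$. The sets $F_1,\dots,F_i$ belong to at most one chain of each level. Summing over the levels not below that of $F_i$ gives $iV(F_i)\le8b^*$.

Conversely, assume (T). A square $G\in\mathcal F$ of side $3^k$ has $V(G)=O(1/(k+1))$, because it lies in $Z_k^c$ when $k\ge k_0$. Hence
$$\sum_{F\subset G}V(F)^2\le(k+1)V(G)^2=O(V(G)).$$
If $G$ is unbounded, apply this to the disjoint maximal squares inside $G$. The unbounded members inside $G$ contribute at most $\sum_i\min(V(G),C/i)^2=O(V(G))$. So $b^*<\infty$. ∎

## 7. Proof of Theorem 3

The optimality statement follows from (2), Lemma 7, Lemma 4(ii) and Theorem 1(c).

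Assume (T), and translate so that $v(0)\ne0$. Put $V=|v|$ and $w=-v$. For $E>0$ define the forms
$$t_E(u)=\int_{\mathbb T^d}(\varepsilon+E)|\hat u|^2,\qquad W(u)=\sum w|u|^2.$$
By Lemma 7 and (12), $P<\infty$. In particular $V(0)|u(0)-\langle u\rangle|^2\le P\mathcal E(u)$. So there is a constant $H$, independent of $E$, such that
$$\|u-u(0)\|_V^2\le Ht_E(u)\qquad(u\in\ell^2).\tag{14}$$
Assume $\mu H\le\frac12$. For every $E>0$, the form $t_E-\mu W$ is then coercive on the hyperplane $\mathcal H_0=\{\eta:\eta(0)=0\}$. So there is at most one eigenvalue below $\mathfrak e_{\min}$, counted with multiplicity.

*Reduction to a scalar equation.* Let $g=g(E)=\int(\varepsilon+E)^{-1}$. Comparing $\varepsilon$ with its quadratic part gives, as $E\to0$,
$$g\sim(2DE)^{-1/2}\quad(d=1),\qquad g\sim\frac{\log(1/E)}{2\pi\sqrt D}\quad(d=2).\tag{15}$$
Define $\psi$ by $\hat\psi=g^{-1}(\varepsilon+E)^{-1}$. Then $\psi(0)=1$, $|\psi|\le1$ and $t_E(u,\psi)=u(0)/g$. Thus $\mathcal H_0$ is the $t_E$-orthogonal complement of $\psi$, and (14) gives $\|\psi-1\|_V^2\le H/g$. Completing the square,
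$$\Phi(E):=\min_{\eta\in\mathcal H_0}(t_E-\mu W)(\psi+\eta)=\frac1g-\mu W(\psi)-\mu^2\vartheta\beta_E,\tag{16}$$
where
$$\beta_E=\sup_{0\ne\eta\in\mathcal H_0}\frac{|W(\eta,\psi)|^2}{t_E(\eta)},\qquad \frac1{1+\mu H}\le\vartheta\le\frac1{1-\mu H}.$$
An eigenvalue exists if $\Phi(E)<0$ for some $E>0$. If $\mathfrak e_{\min}-E$ is the eigenvalue, then $\Phi(E)=0$ and $E\le\mu\|v\|_\infty$.

*The limit $E\to0$.* Put $w_0=w-\kappa1_{\{0\}}$, so that $\sum w_0u=\sum w\,(u-u(0))$. By (14), the squared $t_E$-norm of this functional, which equals $\int|\hat w_0|^2/(\varepsilon+E)$, is at most $MH$. Hence
$$\beta:=\int|\hat w_0|^2/\varepsilon<\infty.$$
Next,
$$\sqrt g\,\Big|\sum w_0\psi\Big|\le g^{-1/2}\int\frac{|\hat w_0|}{\varepsilon+E}\longrightarrow0.\tag{17}$$
Indeed, by Cauchy–Schwarz a neighbourhood $U$ of $0$ contributes at most $(\int_U|\hat w_0|^2/\varepsilon)^{1/2}$, which is small when $U$ is small. Its complement contributes $O(g^{-1/2})$. It follows that
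$$W(\psi)=\kappa+2\operatorname{Re}\sum w_0\psi+\sum w|\psi-1|^2=\kappa+o(g^{-1/2}).$$

On $\mathcal H_0$, the functionals $W(\eta,\psi)$ and $\sum w_0\eta$ differ by at most $H/\sqrt g$ in $t_E$-norm, by (14). The second has squared norm
$$\int\frac{|\hat w_0|^2}{\varepsilon+E}-g\Big|\sum w_0\psi\Big|^2.$$
By (17), therefore, $\beta_E\to\beta$.

*Existence and asymptotics.* If $\kappa=0$, then $w_0=w\ne0$ and $\beta>0$. So for $\kappa\ge0$ and fixed $\mu$, (16) is negative for small $E$, and the eigenvalue exists. Whenever it exists, $\Phi(E(\mu))=0$ gives, as $\mu\to0$,
$$\frac1g=\mu\kappa+\mu\,o(g^{-1/2})+\mu^2(\beta+o(1)).$$
This is impossible for small $\mu$ if $\kappa<0$. If $\kappa>0$, it gives $\mu\kappa g\to1$. If $\kappa=0$, then $y=1/(\mu\sqrt g)$ satisfies $y^2=o(1)y+\beta+o(1)$, so $\mu^2\beta g\to1$. In both cases $\tau g\to1$, and (15) gives the stated asymptotics.

*The prefactor.* Under the additional hypotheses, consider
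$$g(1-\psi(x))=\int_{\mathbb T^2}\frac{1-e^{-ip\cdot x}}{\varepsilon(p)+E}\,dp.$$
Since $|1-e^{-ip\cdot x}|\le\min(2,|p||x|)$, this converges as $E\to0$ and is bounded by $C\log(2+|x|)$. By dominated convergence,
$$g(W(\psi)-\kappa)=\operatorname{Re}\sum w\,g(\psi-1)(\bar\psi+1)$$
has a finite limit $\omega$. Multiplying $\Phi=0$ by $g/\mu$ gives
$$1/\mu=\kappa g+\omega+\beta/\kappa+o(1).$$
For $\mathfrak e\in C^{2,\alpha}$, replacing $\varepsilon$ by its quadratic part changes $(\varepsilon+E)^{-1}$ by $O(|p|^{\alpha-2})$, uniformly in $E$. This error is integrable, so $g=\log(1/E)/(2\pi\sqrt D)+\mathrm{const}+o(1)$. Hence $\log E(\mu)+2\pi\sqrt D/(\mu\kappa)$ has a finite limit. ∎
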